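\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=30mm,top=30mm,bottom=30mm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Activated Random Walkers on the Ring:\\ Finite-Size Scaling and the Slepian Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study totally asymmetric activated random walkers on a ring of $L$ sites, in continuous time and with any finite sleeping rate, when the number of particles is within $O(\sqrt L)$ of its critical value. We determine the scaling limit of the quasi-stationary state. The activity forms a single band, which travels at a deterministic speed $v$ and whose size follows a Slepian process killed at zero. This proves the exponents $\beta/\nu_\perp=1/2$, $z=1$ and $\nu_\perp=2$ that Dickman, Rolla and Sidoravicius found by simulation, and it identifies the scaling functions. The mean lifetime is asymptotic to $L/(v\Lambda)$, where $\Lambda$ is Shepp's constant, and the moment ratio of the time-averaged activity has a universal limit. For the alternating initial condition we find the mean activity in closed form during two revolutions. It has a corner at time $L/v$, close to where the simulations show a spike. The method also gives $\beta=1$, with amplitude $v$.
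\end{abstract}

\section{Introduction}

Conservative particle systems with absorbing states are among the simplest models of a nonequilibrium phase transition. Their critical exponents are usually measured by finite-size scaling: one simulates a periodic system, conditions it to be still active, and records how the activity and the lifetime depend on its size. For activated random walkers (ARW) there is now a large rigorous theory~\cite{R}. Most of it rests on the Abelian property~\cite{RS}, which describes the outcome of the dynamics but says little about time.

We consider totally asymmetric ARW on the ring $\Z/L\Z$. A particle that shares its site with others is active and jumps to the right at rate $1$. An isolated active particle jumps at rate $p\in(0,1]$ and falls asleep at rate $\lambda\in(0,\infty)$. A sleeping particle wakes up when another one arrives. The models ARW1 and ARW2 of~\cite{DRS} are the cases $p=1$ and $\lambda=1-p$. We write
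\[
\zeta_c=\frac{\lambda}{p+\lambda},\qquad \sigma^2=\zeta_c(1-\zeta_c).
\]
That $\zeta_c$ is the critical density is due to Hoffman and Sidoravicius; a proof appears in~\cite{CRS}. By the \emph{activity} $A$ we mean the total jump rate. In ARW1 it is the number of active particles, and in general it lies between $p$ times that number and the number itself.

Dickman, Rolla and Sidoravicius~\cite{DRS} simulated ARW2 at criticality. They found a quasi-stationary activity density of order $L^{-1/2}$, a lifetime linear in $L$, and a moment ratio $1.298(4)$ at each of three points of the critical line. The activity gathered into one band, moving at a speed near $1.19$. They also saw a spike in the relaxation curve near time $0.8L$, and posed its explanation as an open problem.

The closest rigorous results concern the line. Cabezas, Rolla and Sidoravicius~\cite{CRS} obtained the real-time critical flow of the particle-hole model, a relative of ARW with $\lambda=\infty$. For finite $\lambda$, Cabezas and Rolla~\cite{CR} obtained the critical flow as a function of the number of sites released, rather than of time. On the ring, the symmetric model is known to have a fast and a slow phase~\cite{BGHR,HJJ}, but these results exclude the critical point. The asymmetric avalanche process~\cite{PIPH} is a solvable directed model on the ring. Its avalanches are instantaneous, and its critical window is related to the Ornstein--Uhlenbeck process~\cite{TP}. To our knowledge, the critical quasi-stationary state of ARW on the ring has not been determined before.

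The mechanism is simple. A band of activity leaves independent Bernoulli variables behind it, and collects them again one revolution later. Its size is therefore a constant minus a moving sum, and moving sums rescale to the Slepian process. The work lies in converting distance travelled into time, and in showing that conditioning on survival leaves only one band.

We take site-by-site toppling from~\cite{CRS}, and the coalescing forward and dual paths from~\cite{CR}. Bounding queues in series by last-passage percolation is classical~\cite{GW}. The comparison with linear profiles in Section~\ref{s:speed} is modelled on the one used for viscosity solutions.

Section~\ref{s:results} states the results. Section~\ref{s:queue} represents the model by queues, and Section~\ref{s:speed} constructs the speed. Section~\ref{s:qs} treats the quasi-stationary state, and Section~\ref{s:approach} the transient and supercritical regimes. We close with some open problems.

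\section{Rigorous results}\label{s:results}

Let $J(t)$ be the number of jumps on the ring up to time $t$, and $\tau$ the absorption time. The constant $v=v(p,\lambda)\in(0,\infty)$ is the same in all three theorems below. It is defined in Theorem~\ref{t:speed}.

\subsection{The quasi-stationary state}

Suppose there are $N\le L$ particles. The non-absorbing configurations communicate: one active particle can gather all the others at one site, and from there any configuration can be built. By Perron--Frobenius there is a unique quasi-stationary distribution $\nu_L$. It is the limit as $t\to\infty$ of the law at time $t$ given $\tau>t$. Under $\nu_L$, the time $\tau$ is exponential with some rate $\theta_L$.

For a Brownian motion $W$ and $\kappa\in\mathbb R$, the \emph{Slepian process}~\cite{Sl} with mean $\kappa$ is
\[
S(s)=\kappa-W(s)+W(s-1).
\]
The probability that it stays positive on $[0,s]$ decays at an exponential rate $\Lambda(\kappa)$, called \emph{Shepp's constant}~\cite{Sh}. Numerically, $\Lambda(0)\approx1.5972$~\cite{NZ}. Let $S^\dagger$ be the process conditioned to have been positive throughout its past (see Lemma~\ref{l:slepian}), and set equal to zero from its first zero onwards. Put $M_j(\kappa)=E[S^\dagger(0)^j]$.

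\begin{theorem}\label{t:qs}
Let $N=\zeta_cL+\kappa\sigma\sqrt L+o(\sqrt L)$, and start from $\nu_L$. As $L\to\infty$,
\begin{equation}\label{e:rate}
L\theta_L\to v\Lambda(\kappa),\qquad L^{-1/2}\nu_L(A)\to v\sigma M_1(\kappa),
\end{equation}
and
\begin{equation}\label{e:process}
\bigl(L^{-3/2}J(tL)\bigr)_{t\ge0}\Longrightarrow\Bigl(\sigma\int_0^{vt}S^\dagger(s)\,ds\Bigr)_{t\ge0}.
\end{equation}
The convergence in law holds in the locally uniform topology, and all moments converge at fixed $t$. In particular,
\begin{equation}\label{e:ratio}
\lim_{t\downarrow0}\lim_{L\to\infty}\frac{E[J(tL)^2]}{E[J(tL)]^2}=\frac{M_2(\kappa)}{M_1(\kappa)^2}.
\end{equation}
\end{theorem}

Thus $\beta/\nu_\perp=1/2$ and $z=\nu_{||}/\nu_\perp=1$. The density $\zeta=N/L$ enters only through $(\zeta-\zeta_c)\sqrt L$, so $\nu_\perp=2$. The ratio~\eqref{e:ratio} does not depend on $p$ or $\lambda$, in agreement with the constancy observed in~\cite{DRS}.

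For a rough value of this ratio at $\kappa=0$, condition $S$ on one unit of its past only. Its density is then proportional to $\frac12\varphi(y)-\varphi(0)\int_y^\infty\varphi$, where $\varphi$ is the normal density~\cite{NZ}. This gives $2(\pi-2)(3\pi-4)/(3\pi)\approx1.314$, to be compared with the simulated $1.298(4)$. We claim no error bound for this approximation.

\subsection{Approach to the steady state}

Call a sequence of configurations $\eta$ \emph{flat} if all particles are active and
\[
\max_{1\le x\le L}\bigl|\eta(1)+\dots+\eta(x)-\zeta_cx\bigr|=o(\sqrt L).
\]
The alternating configuration at $\zeta_c=1/2$ is an example.

\begin{theorem}\label{t:flat}
For flat initial configurations and $0<vt<2$,
\[
L^{-3/2}E[J(tL)]\to\sigma\int_0^{vt}\rho(s)\,ds,\qquad
\rho(s)=\frac1{\sqrt{2\pi}}\times
\begin{cases}
s^{-1/2}, & 0<s\le1,\\[2pt]
\frac32(4s-3)^{-1/2}-\frac12, & 1\le s<2.
\end{cases}
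\]
\end{theorem}

So $L^{-1/2}E[A(tL)]$ converges weakly in $t$ to $v\sigma\rho(vt)$. The first branch gives the decay exponent $1/2$. At $s=1$ each band meets its own earliest deposit, and the logarithmic derivative of $\rho$ jumps from $-1/2$ to $-3$. With the speed measured in~\cite{DRS}, this corner falls at time $0.84L$. We return to the spike in Section~\ref{s:open}.

\subsection{Supercritical regime}

The order parameter exponent follows from the same estimates.

\begin{theorem}\label{t:beta}
On $\Z$, start from i.i.d.\ Poisson$(\zeta)$ numbers of active particles. Let $J_0(t)$ count the jumps from the origin up to time $t$. For every $\eps>0$ and all small enough $\zeta-\zeta_c>0$, almost surely
\[
(v-\eps)(\zeta-\zeta_c)\le\liminf_{t\to\infty}\frac{J_0(t)}t\le\limsup_{t\to\infty}\frac{J_0(t)}t\le(v+\eps)(\zeta-\zeta_c).
\]
\end{theorem}

\section{Queueing representation}\label{s:queue}

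Below, $C$ and $c$ are positive constants, and $Z$ denotes any variable with $P(Z>z)\le Ce^{-cz}$. An event is \emph{overwhelmingly likely} if it fails with probability smaller than every negative power of the large parameter.

Give the particles consecutive integer labels, and let them leave each site in that order. Let $h(x,t)$ be the last label to have left $x$, so that $x$ holds $n=h(x-1,t)-h(x,t)$ particles. Let $T(x,k)$ be the time at which label $k$ leaves $x$.

Attach to each $(x,k)$ independent exponential variables $\mathsf e(x,k)$ and $\mathsf s(x,k)$, with rates $1$ and $\lambda/p$. While $k$ is first in line, the site works on it at rate $n$ if $n\ge2$, and at rate $p$ if $n=1$. The label leaves when the work reaches $\mathsf e(x,k)$. If the work reaches $\mathsf s(x,k)$ while $n=1$, the particle is asleep, and work stops until the next arrival. By lack of memory, this is the ARW dynamics. A site is \emph{stable} if it is empty or asleep.

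Order the states of a site first by its counter and then by the work done. The construction is \emph{monotone}: a site that starts ahead, and whose arrival counter is always at least as large, stays ahead. Indeed, when both copies work on the same label, the leading one has the larger $n$. If the leading one is asleep, the other has not received the next label either, and cannot work beyond $\mathsf s(x,k)$. The construction is also \emph{causal}: arrivals after time $t$ have no effect before time $t$.

The variables $Y(x,k)=\mathbf 1\{\mathsf s(x,k)<\mathsf e(x,k)\}$ are i.i.d.\ Bernoulli$(\zeta_c)$. They define two families of paths:
\[
\text{forward: }(x-1,k)\to(x,k-Y(x,k)),\qquad
\text{dual: }(x,k)\to(x-1,k+Y(x,k)).
\]
If the arrivals stop at some label, the final counters lie on the forward path from that label. The points on the dual path from $(x,k)$ are its \emph{ancestors}, and $k$ cannot leave $x$ before they have left their sites. The ancestor of $k$ at a given site is the smallest label whose forward path ends at or above $k$.

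Both families are coalescing random walks. Two paths at distance $r$ fail to meet in $s$ steps with probability at most $Cr/\sqrt s$. Each label has on average one descendant at every later site.

A \emph{block} consists of sites $1,\dots,\ell$, fed by a nondecreasing \emph{input} $T(0,\cdot)$ with values in $[-\infty,\infty]$, finitely many of them finite. If $k_0$ is the last label with input time $-\infty$, the block starts in the stable state along the forward path from $k_0$. We call $k_0$ the \emph{base}. A \emph{batch} is an input whose finite times are all equal, by default to $0$. Note that $T(x,k)$ is finite exactly when the input time of its ancestor is finite.

For $i\le j$, let $G(i,j)$ be the largest sum of the weights $\mathsf e/p$ along a path from $(1,i-1)$ to $(\ell,j)$ with steps $(0,1)$ and $(1,-1)$. Such a path has $2\ell+j-i$ vertices, and there are at most $2^{2\ell+j-i}$ paths. Chernoff's bound gives
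\begin{equation}\label{e:lpp}
G(i,j)\le C(\ell+j-i)+Z_j\qquad\text{for all }i\le j.
\end{equation}

\begin{lemma}\label{l:crude}
Suppose that no label above $j$ ever enters the block. Given $t_0$, let $t_x$ be the first time in $[t_{x-1},\infty)$ at which site $x$ is stable. Then
\[
t_\ell\le t_0\vee\max\{T(0,i)+G(i,j):-\infty<T(0,i)\le t_0\}.
\]
If $t_0\ge T(0,j)$, the whole block is stable from time $t_\ell$ on.
\end{lemma}

\begin{proof}
Consider a maximal interval during which $x$ is unstable, beginning before $t_x$. It begins with the arrival of some label $i'$, at a time no later than $t_{x-1}$. Throughout the interval the site works at rate at least $p$, on labels $i'-1$ and above. So a label $k$ that leaves during the interval does so by time $T(x-1,i')+\sum_{i=i'-1}^k\mathsf e(x,i)/p$. The same expression with $k=j$ bounds the end of the interval. Induction on $x$ joins these sums into a path. For the last assertion, note that site $x$ receives nothing after $t_{x-1}$.
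\end{proof}

The same argument, with paths allowed to start at any site, shows that a block with $m$ particles in any initial state and no input is stable by time $C(\ell+m)+Z$.

\begin{lemma}\label{l:finite}
Suppose a block starts from a stable configuration and evolves as ARW. If on average at most $m$ particles enter during $[0,t]$, then on average at most $m(2t)^\ell/\ell!$ leave site $\ell$ by time $t$.
\end{lemma}

\begin{proof}
The number of active particles at a site is at most twice its number of arrivals. So the expected numbers $N_x(t)$ of departures satisfy $N_x'\le2N_{x-1}$.
\end{proof}

\section{The speed of activity}\label{s:speed}

\begin{theorem}\label{t:speed}
There is $\mu=1/v\in(0,\infty)$ with the following property. For every $\eps>0$ there are $\delta,c,C>0$ such that, if a batch of at most $\delta x$ labels enters a block of length $x$, then with probability at least $1-Ce^{-cx}$ every finite $T(x,k)$ lies in $[(\mu-\eps)x,(\mu+\eps)x]$.
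\end{theorem}

A particle is delayed by those in front of it and hastened by those behind it, so subadditivity does not apply directly. We first find one scale at which the front and the back of a batch agree, and then iterate.

In this section we index labels by their \emph{level} $k+\zeta_cx$, which makes forward and dual paths centered. We will subtract a linear function of slope $w$ from the times. Rounding levels to the lattice then changes times by $O(w)$, which is negligible and is omitted. For a single block, $T$ is the input, $T'$ is the output, and $a(j)$ is the ancestor of $j$ at the entrance.

\subsection{Linear inputs}

Fix $K\ge1$ and put $w=\sqrt\ell/K$. Let $G^*$ be the maximum of $G$ over levels in $[-4\ell,4\ell]$. By~\eqref{e:lpp} there is $C_0$ such that $EG^*\le C_0\ell$ and the event $\mathcal E=\{G^*\le C_0\ell\}$ has probability at least $1-Ce^{-c\ell}$.

Call an input \emph{regular} if its finite levels lie in $[-3\ell,3\ell]$. For such an input, remove the levels above $a(0)$ and apply Lemma~\ref{l:crude}. This gives
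\begin{equation}\label{e:crude}
T(a(0))\le T'(0)\le T(a(0))+G^*.
\end{equation}
Let $g$ be the value of $T'(0)$ for the input that equals $wi$ for $|i|\le2\ell$ and is infinite elsewhere. Put $\Phi=Eg$. By~\eqref{e:crude}, $0\le\Phi\le C_0\ell$.

\begin{lemma}\label{l:linear}
(a) Suppose that $\mathcal E$ holds, $R\le2\ell$ and $wR>w|a(0)|+C_0\ell$. Then $T'(0)=g$ for every regular input with $T(i)=wi$ for $|i|\le R$.

(b) $\operatorname{Var}g\le C\ell^2/K^2$ for $\ell\ge\ell_0(K)$.
\end{lemma}

\begin{proof}
(a) By~\eqref{e:crude}, $T'(0)<wR$. So by causality we may remove the levels above $R$. Compare the resulting system with the faster one in which the levels below $-R$ have time $-\infty$. Their inputs agree from $t_0=-wR$ on.

Define $t_x$ as in Lemma~\ref{l:crude}, for the slower system. By induction, the two systems agree at site $x$ from time $t_x$ on: at that time they have had the same arrivals, and the slower one has done all the work that these arrivals allow. Now $t_\ell\le-wR+C_0\ell<wa(0)$, whereas $T'(0)\ge wa(0)$ in both systems. Hence $T'(0)$ does not depend on the input outside $[-R,R]$.

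(b) Reveal the variables of sites $\ell,\ell-1,\dots,1$ in turn. Once label $k+1$ has arrived at $y$, each label $i\le k$ still present is served at rate at least $k+2-i$. Therefore
\[
T(y-1,k)\le T(y,k)\le T(y-1,k+1)+d_y,\qquad d_y=C\log\ell\cdot\max_i\mathsf e(y,i),
\]
where the maximum is over the $O(\ell)$ labels in play. Let $g^-$ and $g^+$ be the outputs when site $y$ is replaced by the rule $T(y,k)=T(y-1,k)$, or by $T(y,k)=T(y-1,k+1)$. Neither depends on the variables of site $y$, and $g^-\le g\le g^++d_y$.

Shift the variables of the sites to the left of $y$ by one label. This shows that, given the sites to the right of $y$, the variable $g^+$ has the law of $w+\tilde g^-$, where $\tilde g^-$ is $g^-$ with the input window moved by one. By (a) for the block of $\ell-1$ sites, $\tilde g^-=g^-$ outside an exponentially unlikely event. On that event we use~\eqref{e:crude}. So each martingale increment has second moment at most $C(w^2+\log^4\ell)$, and we sum over $y$.
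\end{proof}

\subsection{One good scale}

\begin{lemma}\label{l:scale}
Fix $\eps>0$, and let a batch of size $m\asymp\sqrt X$ enter a block of length $X$. There are numbers $\mu_X\in[0,C_0]$ such that, as $X\to\infty$,
\[
E\,\#\{k:T(X,k)\text{ is finite and }|T(X,k)-\mu_XX|>\eps X\}=o(\sqrt X).
\]
\end{lemma}

\begin{proof}
It suffices to prove this with $C\eps$ in place of $\eps$, for $\eps<1$. Place the batch at levels $(0,m]$, and let $I_y$ be the set of levels with finite time at site $y$. Then $E|I_y|=m$, and with overwhelming probability all the $I_y$ lie in $[-X^{0.6},X^{0.6}]$.

Write $\xi_k$ for the dual path from $(X,k)$. Each label has one descendant on average. So for any $F(y,j)\ge0$ determined by the sites up to $y$,
\begin{equation}\label{e:transport}
E\sum_{k\in I_X}F(y,\xi_k(y))=E\sum_{j\in I_y}F(y,j).
\end{equation}

\emph{Step 1: nearby levels have nearly equal times.}
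For $k\in I_X$ let $\psi(y)=T(y,\xi_k(y))$, extended as a constant on each side of $[0,X]$. Put
\[
u_s(y)=\frac{\psi(y)-\psi(y-s)}s,\qquad \Delta_s(y)=\psi(y)-2\psi(y-s)+\psi(y-2s).
\]
The parallelogram law in $\ell^2(\Z)$ gives
\[
\|u_{2s}\|^2+\frac{\|\Delta_s\|^2}{4s^2}=\|u_s\|^2.
\]
For $s\ge X^{2/3}$, Lemma~\ref{l:crude} and~\eqref{e:lpp} give $|u_s|\le C$ with overwhelming probability, and bound the moments of $\psi(X)$ by powers of $X$. Hence $E\sum_k\|u_s\|^2\le CXm$.

Sum the identity over the dyadic $s$ in $[X^{2/3},X^{3/4}]$, and use~\eqref{e:transport}. For one such $s$ we get
\begin{equation}\label{e:energy}
E\sum_{y\le X}\sum_{j\in I_y}\Delta_s(y,j)^2\le\frac{Cs^2Xm}{\log X},
\end{equation}
where $\Delta_s(y,j)$ is computed along the dual path from $(y,j)$.

Fix this $s$, and set
\[
\ell=\lfloor s(\log X)^{-1/4}\rfloor,\qquad w=\sqrt\ell/K,\qquad b=\eps\ell/w,\qquad \mu_X=\Phi/\ell.
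\]
The constant $K=K(\eps)$ is chosen in Step 3. Let $R$ be the smallest multiple of $b$ with $wR\ge(C_0+1)\ell$. Then $R/b\le C/\eps$ and $R=o(\sqrt s)$.

Say that $j\in I_y$ is \emph{crowded} if $T(y,j+2R)-T(y,j-2R)\le\ell$. If the dual paths from $j\pm2R$ meet within $s$ steps, this difference equals $\Delta_s(y,j+2R)-\Delta_s(y,j-2R)$. For $y\ge s$, condition on the sites up to $y-s$ and use translation invariance in the level. This shows that the expected number of $j\in I_y$ for which the two paths do not meet is $O(mR/\sqrt s)=o(m)$. With~\eqref{e:energy} and Chebyshev's inequality, the expected number of uncrowded points $(y,j)$ is $o(Xm)$.

Cut $[0,X]$ into blocks of length $\ell$ and two shorter end pieces. By averaging, the offset can be chosen so that the block entrances carry on average $o(Xm/\ell)$ uncrowded points. By~\eqref{e:transport} and Markov's inequality, all but an expected number $o(m)$ of the $k\in I_X$ have this property:
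\begin{equation}\label{e:typical}
\xi_k\text{ is crowded at all but }\eps X/\ell\text{ of the block entrances.}
\end{equation}

\emph{Step 2: comparison with linear inputs.}
With overwhelming probability, the translates of $\mathcal E$ hold in every block and for every level in $[-X^{0.6},X^{0.6}]$. We assume this. Since $X^{0.6}=o(\ell)$, all the inputs used below are regular.

Put $V(j)=T(j)-wj$ and $V'(j)=T'(j)-wj$. Let $g(j)$ be $g$ computed with the variables of the block shifted by $j$. Call $j$ \emph{good} for the block if
\[
|a(j)-j|\le b\quad\text{and}\quad|g(j)-\Phi|\le\eps\ell.
\]
This depends only on the variables of the block. By Lemma~\ref{l:linear}(b), it fails with probability at most $C/(K\eps)^2$.

Let $j$ be good. On $[j-R,j+R]$, raise the input to the lowest line of slope $w$ above it, and remove the higher levels. Alternatively, lower it to the highest such line below it, and send the lower levels to $-\infty$. Monotonicity and Lemma~\ref{l:linear}(a) give
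\begin{equation}\label{e:fine}
\min_iV(i)+\Phi-2\eps\ell\le V'(j)\le\max_iV(i)+\Phi+2\eps\ell.
\end{equation}
Here $i$ ranges over $j+b\Z$ with $|i-j|\le R$. Restricting to this grid costs $wb=\eps\ell$, because $T$ is nondecreasing.

Fix $k$ satisfying~\eqref{e:typical}. We build a path backwards from $(X,k)$ that never goes above $\xi_k$. Suppose it is at level $j$ at the exit of a block, and let $\xi$ be the level of $\xi_k$ at the entrance. Then $a(j)\le\xi$. There are three cases.
\begin{enumerate}
\item[(i)] If $j$ is good and $j+R\le\xi$, move to a maximizer $i$ in~\eqref{e:fine}.
\item[(ii)] If $j$ is good, $j+R>\xi$ and $\xi$ is crowded, move to $i=j-R$. Then $\xi-2R<i\le\xi$. By~\eqref{e:crude}, $T'(j)\le T(\xi)+C_0\ell\le T(i)+(C_0+1)\ell$. Hence $V'(j)\le V(i)$.
\item[(iii)] Otherwise move to $i=a(j)$. Then $V'(j)\le V(i)+C_0\ell+w|a(j)-j|$.
\end{enumerate}
In the two end pieces we follow ancestors. All the values of $V$ along the path are finite: it stays at or below $\xi_k$, and these inequalities exclude $-\infty$. So it ends inside the batch. Since $wX^{0.6}=o(X)$, summing gives
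\begin{equation}\label{e:sum}
T(X,k)\le\mu_XX+C\eps X+\sum\Xi,\qquad
\Xi=\mathbf 1\{j\text{ is not good}\}\,\bigl(C_0\ell+w|a(j)-j|\bigr),
\end{equation}
where the sum is along the path.

For the lower bound, use a path that never goes below $\xi_k$. In (i) we require $j-R\ge\xi$ and move to a minimizer. In (ii) we have $j-R<\xi$ and move to $i=j+R$. Then $T'(j)\ge T(\xi)\ge T(i)-\ell$, so $V'(j)\ge V(i)+\Phi$. In (iii), $V'(j)\ge V(i)-w|a(j)-j|$. This gives $T(X,k)\ge\mu_XX-C\eps X-\sum\Xi$.

\emph{Step 3: counting paths.}
In each block a path makes one of $Q\le C/\eps$ choices: a grid displacement, or the move to the ancestor. For a fixed sequence of choices the variables $\Xi$ are independent, because the level at the exit of a block depends only on later blocks.

Let $B=\eps^{-1}\log(4Q)$. The variable $w|a(j)-j|/\ell$ is sub-Gaussian on the scale $1/K$. So we can choose $K$ such that $Ee^{B\Xi/\ell}\le2$. The probability that some sequence of choices has $\sum\Xi>\eps X$ is then at most
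\[
(2Q)^{X/\ell}e^{-B\eps X/\ell}=2^{-X/\ell}.
\]
A union bound over $k$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t:speed}}

Fix $\eps>0$. We now choose $K$ large and then $\ell$ large, and put
\[
m=\lceil K\sqrt\ell\rceil,\qquad w=\sqrt{\ell/K}.
\]
For an exit level $j$ with ancestor $a$, let $U^+$ be the value of $T'(j)$ for the batch $(a-m,a]$. Let $U^-$ be its value for the batch $[a,a+m)$. Both lie in $[0,C\ell+Z]$. We claim that there is $\mu'\in[0,C_0]$ such that
\begin{equation}\label{e:U}
P\bigl(U^+>(\mu'+C\eps)\ell\bigr)+P\bigl(U^-<(\mu'-C\eps)\ell\bigr)\le\eps^2.
\end{equation}

Take $j=0$ and $y=\lfloor\eps\ell\rfloor$. With probability $1-O(K^{-2})-o(1)$, the finite levels of both batches at site $y$ lie in $[-3m,3m]$ and leave $y$ by time $C\eps\ell$. Their top and their base belong to the set $\mathcal B$ of levels reached at $y$ by forward paths from the entrance. This set is independent of the later sites. It contains a given level with probability at most $C/\sqrt y$, since this requires two neighboring dual paths not to meet.

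For $U^+$, delay the levels at $y$ to time $C\eps\ell$ and extend them downwards to a batch of size $6m$. For $U^-$, advance them to time $0$ and extend them upwards. Let $\mu'$ be given by Lemma~\ref{l:scale} for the last $\ell-y$ sites. A union bound over $\mathcal B$, with translation invariance, shows that level $0$ deviates for one of these batches with probability at most $Cy^{-1/2}\cdot o(\sqrt\ell)=o(1)$. This proves~\eqref{e:U}.

Now take an arbitrary input. Let $F$ be the time at which the block becomes stable if the levels above $a-m$ are removed. By monotonicity and causality,
\[
\min\{T(a)+U^-,\,T(a+m)\}\le T'(j)\le\max\{T(a),F\}+U^+.
\]
Bound $F$ by Lemma~\ref{l:crude} and~\eqref{e:lpp}, grouping the levels into intervals of length $m$. With $V(i)=T(i)-wi$ we obtain
\[
\min_{r=0,1}\{V(a+rm)+\Xi^-_r\}\le V'(j)\le\max_{r\ge0}\{V(a-rm)+\Xi^+_r\},
\]
where
\begin{align*}
\Xi^+_r&=U^++w(a-j)-rwm+\mathbf 1_{r\ge1}\bigl(C(\ell+rm)+Z\bigr),\\
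\Xi^-_0&=U^-+w(a-j),\qquad \Xi^-_1=wm+w(a-j).
\end{align*}
Here $wm\ge\sqrt K\ell$, and $w(a-j)/\ell$ is centered and sub-Gaussian on the scale $K^{-1/2}$. So~\eqref{e:U} gives, for large $K$ and $\ell$,
\[
\sum_rEe^{\Xi_r^+/\ell}\le e^{\mu'+C\eps},\qquad \sum_rEe^{-\Xi_r^-/\ell}\le e^{-\mu'+C\eps}.
\]

Iterate over $n$ blocks. As before, the weights along a fixed sequence of choices are independent. By Markov's inequality, outside probability $2e^{-\eps n}$ every sum of $\Xi^+$ is at most $(\mu'+C\eps)n\ell$, and every sum of $\Xi^-$ is at least $(\mu'-C\eps)n\ell$.

For a batch of size at most $\delta x$, all finite levels stay in $[-2\delta x,2\delta x]$ outside an exponentially unlikely event. If $T(x,j)$ is finite, the optimal paths end inside the batch. So the linear terms contribute at most $4w\delta x$, which is below $\eps x$ for small $\delta$. The last incomplete block is handled by Lemma~\ref{l:crude}. A union bound over $j$ gives the theorem with $\mu'=\mu'(\eps)$ in place of $\mu$ and $C\eps$ in place of $\eps$.

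A batch of size $\lfloor\delta x\rfloor$ crosses the block with probability tending to one. Hence $|\mu'(\eps)-\mu'(\eps')|\le C(\eps+\eps')$, and $\mu'(\eps)$ converges to some $\mu\le C_0$ as $\eps\to0$. Lemma~\ref{l:finite} gives $\mu\ge1/(2e)$.\qed

\section{The quasi-stationary state}\label{s:qs}

\subsection{The killed Slepian process}

The window $\omega_s=\bigl(W(s-1+u)-W(s-1)\bigr)_{0\le u\le1}$ is a Markov process, and $S(s)=\kappa-\omega_s(1)$. Let $P_s$ be its semigroup on $\Omega=\{\omega:\omega(1)<\kappa\}$, killed when $S$ hits zero. Eigenvalue descriptions of Shepp's constant appear in~\cite{NZ,A}; we need the following form.

\begin{lemma}\label{l:slepian}
There are $\Lambda>0$, a bounded positive function $r$, and a probability measure $\pi$ with bounded density with respect to Wiener measure, such that
\[
\sup_{\omega\in\Omega}\bigl\|e^{\Lambda s}P_s(\omega,\cdot)-r(\omega)\pi\bigr\|_{\rm TV}\to0\qquad\text{as }s\to\infty.
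\]
\end{lemma}

\begin{proof}
With respect to Wiener measure, $P_1$ has the kernel
\[
\mathbf 1\{\omega(1)-\omega(u)+\omega'(u)<\kappa\text{ for all }u\in[0,1]\}.
\]
Given $\omega,\omega''\in\Omega$, every path $\omega'$ close to $u\mapsto-Bu$ is an allowed intermediate state, once $B$ is large. So $P_2$ has a bounded, strictly positive kernel.

By Jentzsch's theorem~\cite[Section V.6]{Sc}, such an operator on $L^2$ has a simple positive eigenvalue that strictly dominates the rest of its spectrum, with positive left and right eigenfunctions. Call the eigenvalue $e^{-2\Lambda}$, and the eigenfunctions $\pi$ and $r$. They are bounded because the kernel is, and $\Lambda>0$ because killing has positive probability. Since $P_s$ commutes with $P_2$, we have $\pi P_s=e^{-\Lambda s}\pi$. The spectral gap gives convergence in $L^2$, and one more application of the bounded kernel makes it uniform in $\omega$.
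\end{proof}

The process $S^\dagger$ is the one with $\omega_0$ distributed as $\pi$.

\subsection{Sweeping the ring}

Unroll the ring by identifying $(x,k)$ with $(x+L,k-N)$. Any $L$ consecutive sites still carry independent variables. Write $h_0=h(\cdot,0)$. A particle initially asleep at $x$ is represented by setting $\mathsf s(x,h_0(x)+1)=0$.

The \emph{sweep} stabilizes the sites $1,2,3,\dots$ one after another. \emph{Step} $x$ leaves site $x$ with counter
\[
\gamma(x)=\max\{h_0(x),\,\gamma(x-1)-Y(x,\gamma(x-1))\},\qquad\gamma(0)=h_0(0),
\]
and with $Y_x=\gamma(x-1)-\gamma(x)\in\{0,1\}$ particles. We call $L$ consecutive steps a \emph{lap}. For $x\ge L$, let $\gamma^-(x)=\gamma(x-L)-N$ be the counter one lap earlier. The number of jumps in step $x$ is
\begin{equation}\label{e:moving}
n(x)=\gamma(x)-\gamma^-(x)=N-\sum_{x-L<y\le x}Y_y.
\end{equation}

The sweep ends at $D=\inf\{x\ge L:n(x)=0\}$. It is a slowed-down version of the dynamics and it ends in a stable state. By monotonicity, it performs exactly the same jumps as the real process. Those of steps $x\ge L$ correspond one-to-one to the points of the \emph{strip}
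\[
\{(x,k):L\le x<D,\ \gamma^-(x)<k\le\gamma(x)\}.
\]
Beyond $2L$ both edges of the strip are forward paths, so dual paths stay inside it.

For $L<x\le D$ the sweep examines a fresh label. Hence these $Y_x$ are i.i.d.\ Bernoulli$(\zeta_c)$, and we extend the sequence independently beyond $D$. It follows that $D/L$ has a geometric tail, uniformly in $L$ and in the initial configuration. With overwhelming probability,
\begin{equation}\label{e:sizes}
D\le L\log^2L,\qquad n(x)\le L^{0.6}\quad\text{for }2L\le x\le D.
\end{equation}

By the remark after Lemma~\ref{l:crude}, there is $C_1$ such that with overwhelming probability
\begin{equation}\label{e:lap}
\text{for each $i$, at time $C_1iL$ the ring is ahead of the sweep's state after $i$ laps.}
\end{equation}
To see this, run one lap at a time, holding back the particles that leave site $L$.

Let $\mathcal F_i$ be the information revealed by the first $i$ laps. It consists of the initial configuration, both variables of every label that has left a site, and $\mathsf s$ for the labels left asleep. Let $\Theta_i$ be the real time of the first jump of step $iL$. No jump of a later step precedes it, so $\Theta_i$ is $\mathcal F_i$-measurable.

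\begin{lemma}\label{l:time}
There is a constant $n_1$ such that, for every small $\eps>0$, the following holds with overwhelming probability, uniformly in the initial configuration. If $(x,k)$ is in the strip, $n_1L\le y\le x-L/2$, and $a$ is its ancestor at $y$, then
\[
|T(x,k)-T(y,a)-\mu(x-y)|\le\eps(x-y).
\]
\end{lemma}

\begin{proof}
By a union bound, the conclusion of Theorem~\ref{t:speed} holds at once for all blocks with length in $[L^{0.8},L]$ and all batches of size at most $L^{0.7}$ with base in $[-L^3,L^3]$. Cutting the dual path into pieces, we may assume that $L/2\le x-y\le L$.

For the lower bound, send the labels below $a$ to $-\infty$. Let all the other labels that ever leave $y$ enter at time $T(y,a)$. This is a faster system, and by~\eqref{e:sizes} it is a batch of size at most $L^{0.7}$. The argument is valid for all $y\ge2L$. So we can choose $n_1$ such that all strip points beyond $n_1L$ have times exceeding $3C_1L$.

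For the upper bound, let $k_0$ be the counter that the second lap left at the site $y$. The forward path from $k_0$ across the block follows the second and third laps. By~\eqref{e:lap}, the ring is ahead of it at time $T(y,a)$. So the batch $(k_0,a]$, entering at that time, is a slower system. Its size is at most $L^{0.7}$ by~\eqref{e:sizes}.

Neither comparison uses the modified variables of the initial sleepers.
\end{proof}

After the last jump, the remaining particles fall asleep within time $\max\mathsf e/p=o(L)$. Also, $D/L$ is tight. So Lemma~\ref{l:time} and~\eqref{e:lap} give a constant $C$ such that, with probability tending to one,
\begin{equation}\label{e:rough}
|\tau-\mu D|\le CL,\qquad |T(x,k)-\mu x|\le CL\quad\text{throughout the strip.}
\end{equation}

\subsection{Proof of Theorem~\ref{t:qs}}

\emph{Step 1: $\theta_L\le C/L$.}
The decay rate does not depend on the starting configuration, so put all the particles at site $1$. Then the $Y_x$ are i.i.d.\ from the first lap on.

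Fix a large constant $B$. Require that, in each lap, the partial sums of $Y_x-\zeta_c+B/\sqrt L$ stay within $\sqrt L$ of zero. This has probability at least $c$ per lap, and by~\eqref{e:moving} it keeps $n(x)$ positive. Thus $P(D>iL)\ge c^i$ for all $i$ and all large $L$.

Between $\Theta_i$ and $\Theta_{i+1}$, the ring is behind the following block: the stable state left by lap $i$, fed with $n(iL)\le N$ particles at time $\Theta_i$. By Lemma~\ref{l:finite}, for a small $c_1$,
\[
P(\Theta_{i+1}-\Theta_i<c_1L\mid\mathcal F_i)\le e^{-L}\qquad\text{on }\{D>iL\}.
\]
Therefore
\[
P\bigl(\tau\ge c_1(i-1)L/2\bigr)\ge c^i-2^ie^{-(i-1)L/2}.
\]
Let $i\to\infty$ with $L$ fixed and large.

\emph{Step 2: the decay rate.}
From now on we start from $\nu_L$. We pass to subsequences freely, and show that the limits do not depend on the choice. Assume that $L\theta_L\to\theta$.

By Donsker's theorem, $(\sigma\sqrt L)^{-1}\sum_{L<x\le sL}(Y_x-\zeta_c)$ converges to a Brownian motion. Take the limit jointly with $\mathbf 1\{D>2L\}$, and call the limit of this indicator $\chi$. The increments after time $2$ are independent of $(\chi,\omega_2)$.

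By~\eqref{e:moving}, $n(sL)/(\sigma\sqrt L)$ converges to $S(s)$ for $s\ge2$, up to killing. The killing time converges too. Indeed, on intervals shorter than one the increments of $S$ are Brownian, so its minimum over a rational interval is almost surely not $0$. Hence
\begin{equation}\label{e:surv}
P(D>sL)\to E[\chi\,P_{s-2}1(\omega_2)].
\end{equation}

By~\eqref{e:lap} and Step 1, $P(D>2L)\ge e^{-2C_1L\theta_L}-o(1)\ge c$. So $E\chi>0$, and by Lemma~\ref{l:slepian} the right side of~\eqref{e:surv} is of exact order $e^{-\Lambda s}$. On the other hand, $P(\tau>tL)\to e^{-\theta t}$. Comparing the two through~\eqref{e:rough} and letting $t\to\infty$ gives $\theta=v\Lambda$.

\emph{Step 3: only one band survives.}
Say that the strip \emph{merges} in lap $i$ if all its labels at site $(i+1)L$ have the same ancestor at site $iL$. This happens if every forward path starting in the strip at $iL$ has joined one of the two edges by $(i+1)L$.

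Condition on $\gamma$. The variables $Y(x,k)$ with $\gamma^-(x-1)<k<\gamma(x-1)$ are still i.i.d., so merging events in different laps are independent. Replace all the other $Y$ by independent copies, and call the resulting forward paths free. A true path agrees with the free one until it meets an edge.

Suppose the free path from $\gamma^-(iL)$ ends at or above $\gamma((i+1)L)$. Then so do all the free paths starting above it. Each of them must meet an edge, so the strip merges. By~\eqref{e:moving}, this event has probability
\[
P\bigl(\mathrm{Bin}(L,\zeta_c)\le N-n(iL)-n((i+1)L)\bigr).
\]
This is at least some $c_B>0$ when both sizes are at most $B\sqrt L$.

The sums in~\eqref{e:moving} at the sites $x=iL$, $i\ge2$, are independent. So we can choose $B$ such that, for all large $q$, outside probability $e^{-2\Lambda q}$ fewer than $q/4$ of the sizes $n(2L),\dots,n(qL)$ exceed $B\sqrt L$. In that case at least $q/4$ of the laps $i\in[n_1,q)$ have both sizes at most $B\sqrt L$.

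Let $\mathcal C_q\in\mathcal F_q$ be the event that $D>qL$ and the strip merges in some lap $i\in[n_1,q)$. By~\eqref{e:surv},
\[
\limsup_LP(D>qL,\ \mathcal C_q^c)\le\eps_qe^{-\Lambda q},\qquad \eps_q=C(1-c_B)^{q/4}+e^{-\Lambda q}\to0.
\]
Now use the Markov property of the sweep at lap $q$, the bound $P_s1\le Ce^{-\Lambda s}$, and~\eqref{e:rough}. For all $t$ large enough in terms of $q$,
\begin{equation}\label{e:multi}
\limsup_LP(\tau>tL,\ \mathcal C_q^c)\le C\eps_qe^{-v\Lambda t}.
\end{equation}

\emph{Step 4: the limit process.}
On $\mathcal C_q$, all strip points with $x\ge qL$ have a common ancestor beyond $n_1L$. By Lemma~\ref{l:time}, uniformly over these points and in probability,
\[
T(x,k)=\Theta_q+\mu(x-qL)+o(L).
\]
So the $n(x)$ jumps of step $x$ all occur at the same macroscopic time. By~\eqref{e:rough}, the jumps of earlier steps are over by time $(\mu q+C)L$.

Let $\Psi$ be a bounded continuous functional of a path on a compact interval. Put
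\[
\hat\Psi(\omega)=E_\omega\Psi\Bigl(\sigma\int_0^{v\,\cdot}S^\dagger(s)\,ds\Bigr),
\]
where the killed process starts from the window $\omega$. Quasi-stationarity gives, for every $t$,
\begin{equation}\label{e:shift}
E\Psi\bigl(L^{-3/2}J(\cdot\,L)\bigr)=e^{\theta_LtL}\,E\Bigl[\Psi\bigl(L^{-3/2}(J(tL+\cdot\,L)-J(tL))\bigr);\ \tau>tL\Bigr].
\end{equation}

Along a subsequence, $\mathbf 1_{\mathcal C_q}$ and $\mathbf 1_{\mathcal C_q}\Theta_q/L$ converge jointly with the Brownian motion, to limits $\chi_q$ and $\Theta$. The variable $\Theta$ is bounded by~\eqref{e:rough}. The increments after time $q$ are independent of $(\chi_q,\Theta,\omega_q)$, because $\mathcal C_q$ and $\Theta_q$ are $\mathcal F_q$-measurable. So for large $t$, the contribution of $\mathcal C_q$ to the right side of~\eqref{e:shift} converges to
\[
e^{v\Lambda t}\,E\bigl[\chi_q\,P_{v(t-\Theta)}\hat\Psi(\omega_q)\bigr].
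\]
By Lemma~\ref{l:slepian}, this tends to $c_q\pi(\hat\Psi)$ as $t\to\infty$, where $c_q=E[\chi_qe^{v\Lambda\Theta}r(\omega_q)]$.

By~\eqref{e:multi}, the remaining contribution is at most $C\eps_q\|\Psi\|_\infty$. Taking $\Psi=1$ shows that $c_q=1+O(\eps_q)$. The left side of~\eqref{e:shift} depends on neither $t$ nor $q$. Letting $q\to\infty$ proves~\eqref{e:process}.

\emph{Step 5: moments.}
With $t=2C_1L$, quasi-stationarity gives
\[
E[J(\infty)^j]=e^{\theta_Lt}E[(J(\infty)-J(t))^j].
\]
Outside the exceptional event of~\eqref{e:lap}, $J(\infty)-J(t)\le\sum_{2L\le x<D}n(x)$. By~\eqref{e:moving} and the geometric tail of $D/L$, this sum has $j$-th moment $O(L^{3j/2})$. On the exceptional event we use $J(\infty)\le ND$. So all moments of $L^{-3/2}J(\infty)$ are bounded, and the moments in~\eqref{e:process} converge.

Finally,
\[
EJ(tL)=\nu_L(A)\,\frac{1-e^{-\theta_LtL}}{\theta_L},\qquad
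E\int_0^{vt}S^\dagger(s)\,ds=M_1\,\frac{1-e^{-\Lambda vt}}{\Lambda}.
\]
This gives the second limit in~\eqref{e:rate}. Since $\pi$ has a bounded density, $s^{-1}\int_0^sS^\dagger\to S^\dagger(0)$ in $L^2$ as $s\downarrow0$. This gives~\eqref{e:ratio}.\qed

\section{Transient and supercritical regimes}\label{s:approach}

\subsection{Proof of Theorem~\ref{t:flat}}

Let $\gamma_y$ be the sweep started from $\gamma_y(y)=h_0(y)$. In its first lap, $H=\gamma_y-h_0$ follows the recursion $H\mapsto(H+\eta(x)-Y)^+$. After division by $\sigma\sqrt L$, it converges to a reflected Brownian motion $X$ on $[0,1]$. In the second lap it uses fresh variables until it meets the first lap, and then follows that lap.

Hence $X$ extends to $[0,2]$ as follows. The process $X(1+u)$ moves as an independent reflected Brownian motion from $X(1)$ until it meets $X(u)$, and equals $X(u)$ afterwards. Put $\mathcal H(s)=EX(s)$.

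By flatness,~\eqref{e:moving} and the geometric tail of $D/L$, the final value of $h-h_0$ at a site has second moment $O(L)$. With overwhelming probability it is at most $L^{0.7}/2$ at every site.

Fix $0<s<2$ and let $x-y=\lfloor sL\rfloor$. We claim that, with probability tending to one,
\begin{equation}\label{e:sandwich}
T(x,\gamma_y(x))\le(\mu s+\eps)L,\qquad T(x,\gamma_y(x)+1)\ge(\mu s-\eps)L.
\end{equation}
Here labels $k\le h_0(x)$ are given time $0$. We use Theorem~\ref{t:speed} for all blocks and batches at once, as in Lemma~\ref{l:time}.

For the first bound, follow the dual path from $(x,\gamma_y(x))$. It stays at or below $\gamma_y$ until it reaches a label at or below $h_0$. This happens at some site $y'\ge y$. If $x-y'<L^{0.8}$, Lemma~\ref{l:crude} gives a time $o(L)$ by the comparison that follows. Otherwise cut $[y',x]$ into at most two blocks with lengths in $[L^{0.8},L]$.

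In each block, compare with the batch whose top is the ancestor at the entrance and whose base lies $L^{0.6}$ below $h_0$. Let it enter at the time of that ancestor. By flatness, the forward path from the base stays below $h_0$, so this is a slower system. Theorem~\ref{t:speed} gives the first bound.

For the second bound, note that $z\mapsto T(z,\gamma_y(z)+1)$ is nondecreasing. The zero set of $X$ is closed and has measure zero. So with probability tending to one, all but $\eps'L$ sites of $[y,x]$ are covered by disjoint blocks, with lengths in $[L^{0.8},L]$, on which $\gamma_y>h_0$. Here $\eps'>0$ is arbitrary.

On such a block $[z,z']$, the path $\gamma_y$ is a forward path. The batch with base $\gamma_y(z)$, entering at time $T(z,\gamma_y(z)+1)$, is a faster system. So the time increases by at least $(\mu-\eps')(z'-z)$. Summing over the blocks proves~\eqref{e:sandwich}.

By~\eqref{e:sandwich}, $h(x,tL)$ lies between the values of $\gamma_y(x)$ for $x-y=(vt\pm\eps)L$, with probability tending to one. Uniform integrability and the continuity of $\mathcal H$ give
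\[
L^{-3/2}EJ(tL)\to\sigma\mathcal H(vt).
\]

It remains to compute $\mathcal H$. For $s\le1$ we have $\mathcal H(s)=\sqrt{2s/\pi}$. Let $q_u$ be the transition density of reflected Brownian motion. By the Karlin--McGregor formula~\cite{KM}, the density that two independent copies go from $(0,z)$ to $(\alpha,\alpha')$ in time $u$ without meeting, for $\alpha<\alpha'$, is
\[
q_u(0,\alpha)q_u(z,\alpha')-q_u(0,\alpha')q_u(z,\alpha).
\]
Shepp~\cite{Sh} used this formula in the same way for the Slepian process. In our case $z=X(1)$, so we multiply by $q_{1-u}(\alpha,z)$ and integrate over $z$. The density of $(X(u),X(1+u))$ on $\{\alpha<\alpha'\}$ is therefore
\[
q_u(0,\alpha)q_1(\alpha,\alpha')-q_u(0,\alpha')q_1(\alpha,\alpha).
\]
Integrating $\alpha'-\alpha$ against it and adding $EX(u)$, we get, for a standard Brownian motion $W$,
\[
\mathcal H(1+u)=E\max(|W_u|,|W_{1+u}|)-E\phi(W_u),\qquad
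\phi(z)=\int_0^{|z|}(|z|-\alpha)q_1(\alpha,\alpha)\,d\alpha.
\]
Since $2\max(|x|,|y|)=|x+y|+|x-y|$, the first term is $(1+\sqrt{1+4u})/\sqrt{2\pi}$. Since $\phi''(z)=(1+e^{-2z^2})/\sqrt{2\pi}$, the derivative of the second term is
\[
\tfrac12E\phi''(W_u)=\frac{1+(1+4u)^{-1/2}}{2\sqrt{2\pi}}.
\]
Subtracting gives $\mathcal H'=\rho$.\qed

\subsection{Proof of Theorem~\ref{t:beta}}

On $\Z$, the process is the increasing limit of the systems restricted to $[-n,\infty)$. The expected number of jumps from a site by time $t$ is at most $\zeta t$.

Put $\delta=\zeta-\zeta_c$ and consider the block $(-\ell,0]$. Across it, $h_0$ decreases by about $\delta\ell$ more than a forward path does. Each statement below fails with probability exponentially small in $\ell$, provided $\delta$ is small in terms of $\eps$.

The batch $(h_0(-\ell)-2\delta\ell,\,h_0(-\ell)]$ is a slower system, because the forward path from its base stays below $h_0$. The forward path from its top ends above $h_0(0)+(1-\eps)\delta\ell$. By Theorem~\ref{t:speed},
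\[
J_0((\mu+\eps)\ell)\ge(1-\eps)\delta\ell.
\]

For the other direction we first bound the input. Stabilize in advance the $B\ell$ sites ending at $-\ell$, which gives a faster system. This sends out at most $2B\delta\ell$ particles. If the constant $B$ is large, Lemma~\ref{l:finite} shows that no further particle leaves $-\ell$ by time $\mu\ell$.

Until that time, the block is therefore behind the batch of size $2B\delta\ell$ with base $h_0(-\ell)+\eps\delta\ell$. The forward path from this base stays above $h_0$, and ends below $h_0(0)+(1+2\eps)\delta\ell$. By Theorem~\ref{t:speed},
\[
J_0((\mu-2\eps)\ell)\le(1+2\eps)\delta\ell.
\]
The Borel--Cantelli lemma and the monotonicity of $J_0$ complete the proof.\qed

\section{Open problems}\label{s:open}

Theorem~\ref{t:qs} gives the mean of the instantaneous activity, but~\eqref{e:ratio} concerns its average over a short macroscopic time. For the instantaneous moment ratio, Jensen's inequality yields only the lower bound $M_2/M_1^2$.

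\begin{problem}
Show that $\nu_L(A^2)/\nu_L(A)^2\to M_2(\kappa)/M_1(\kappa)^2$. Prove the same for the number of active particles when $p<1$.
\end{problem}

Theorem~\ref{t:flat} locates the singularity in the relaxation curve and gives its exact form, for the average over all samples. Averaging over surviving samples divides $\rho$ by the survival probability. This adds the hazard rate to the two logarithmic slopes $-1/2$ and $-3$. A hazard rate between $1/2$ and $3$ per revolution would turn the corner into a cusp-shaped maximum, as seen in~\cite{DRS}. The long-time rate $\Lambda(0)$ lies in this range, but we have not proved the same near $s=1$.

\begin{problem}
Find the limiting survival probability from a flat configuration, and show that the conditioned activity has a local maximum at time $L/v$.
\end{problem}

Finally, $v$ is the only constant in our results that depends on the details of the dynamics, and our construction gives no formula for it.

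\begin{problem}
Compute $v(p,\lambda)$, or at least prove that $v>1$ in ARW1.
\end{problem}

\end{document}
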